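# A short proof of the Karp–Precup theorem on Richardson components of Springer fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karp and Precup determined which irreducible components of a type A Springer fiber are Richardson varieties, and gave nine equivalent conditions on the indexing tableau. We give a short proof of their full theorem. The classification follows from two linear algebra arguments, with no evacuation and no counting of inversions. The proof also shows that a component is a Richardson variety as soon as it is stable under the diagonal torus.

## 1. Introduction

### The theorem

Let $\lambda$ be a partition of $n$, and put
$$J=[n-1]\setminus\{\lambda_1,\lambda_1+\lambda_2,\dots\},\qquad n(\lambda)=\sum_k(k-1)\lambda_k .$$
Let $V=\mathbb C^n$ have basis $e_1,\dots,e_n$, and let $T\subset GL(V)$ be the diagonal torus. Let $N_i$ be the matrix unit sending $e_{i+1}$ to $e_i$, and put $N=\sum_{i\in J}N_i$. The *Springer fiber* $\mathcal B_\lambda$ is the variety of complete flags $F$ with $NF_m\subset F_{m-1}$ for all $m$.

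For a standard tableau $\sigma$ of shape $\lambda$, let $\sigma[j]$ be the subtableau with entries $1,\dots,j$. Let $\mathcal B^\circ_\sigma$ be the set of $F\in\mathcal B_\lambda$ such that, for all $j$, the Jordan type of $N$ on $V/F_{n-j}$ is the shape of $\sigma[j]$. By Spaltenstein [Spa], the closures $\mathcal B_\sigma$ of these sets are the irreducible components of $\mathcal B_\lambda$, and each has dimension $n(\lambda)$.

Write $r_j$ for the row of $\sigma$ containing $j$. The tableau $\sigma$ is *Richardson* if, whenever $r_q>1$, the last entry of $\sigma[q-1]$ in row $r_q-1$ exceeds every entry of $\sigma[q-1]$ in rows $\ge r_q$.

Let $\sigma^\vee$ be the evacuation of $\sigma$, recalled in §7. Define $v_\sigma,w_\sigma\in S_n$ as follows.

- $v_\sigma(j)$ is the position of $j$ when the rows of $\sigma^\vee$ are read from top to bottom, each from left to right.
- $w_\sigma(n+1-j)$ is the position of $j$ when the rows of $\sigma$ are read from top to bottom, each from right to left.

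These are the permutations of [KP]. We write $R_{v,w}$ for the Richardson variety indexed by $v\le w$, and $s_i$ for the transposition $(i,i+1)$.

**Theorem.** *For every standard tableau $\sigma$ of shape $\lambda$, the smallest Richardson variety containing $\mathcal B_\sigma$ is $R_{v_\sigma,w_\sigma}$. Moreover, the following are equivalent.*

- (i) *$\sigma$ is Richardson.*
- (ii) *$\sigma$ is a concatenation of prime Richardson tableaux.*
- (iii) *Deleting the first row of $\sigma$ and renumbering gives a Richardson tableau, and $j-1$ is in row 1 whenever $j$ is in row 2.*
- (iv) *$\sigma^\vee$ is Richardson.*
- (v) *Every evacuation slide of $\sigma$ is an L-slide.*
- (vi) *$\ell(w_\sigma)-\ell(v_\sigma)=n(\lambda)$.*
- (vii) *$\mathcal B_\sigma$ is a Richardson variety.*
- (viii) *$\mathcal B_\sigma=R_{v_\sigma,w_\sigma}$.*
- (ix) *$s_iv_\sigma\not\le w_\sigma$ for all $i\in J$.*
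- (x) *$\mathcal B_\sigma$ is $T$-stable.*

The terms in (ii) and (v) are defined in §7.

### Previous work

Apart from (x), this is Theorems 1.2 and 1.5 of Karp and Precup [KP]. The central statement is (i)⇔(vii), which they prove in four stages.

1. A recursion for prime Richardson words gives (i)⇔(iv).
2. This is used to prove (i)⇔(v).
3. Both results are combined with a count of how inversions change along a slide, giving (i)⇔(vi).
4. Theorems of Pagnon, Pagnon–Ressayre [PR] and van Leeuwen [vL] turn (vi) into (vii).

For (ix) they also use Lusztig's cell decomposition of totally nonnegative Springer fibers [L].

Guo [G] later identified Richardson tableaux with the insertion tableaux of noncrossing partial matchings, which gives another proof of (i)⇔(iv). See also [EFKL] for their relation to Motzkin paths. Spink and Tewari [ST], starting from the classification in [KP], computed the Schubert expansions of these components and generalized the smoothness theorem of [KP]. I know of no earlier proof of (i)⇔(vii) other than the original.

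### What is new

We prove (vii)⇒(x)⇒(i)⇒(vii) directly in §§3–5, without any of the four stages above. There are two ideas.

- If $\sigma$ is not Richardson, rescaling one basis vector moves an explicit flag of $\mathcal B_\sigma$ out of the Springer fiber.
- If $\sigma$ is Richardson, a general flag of $\mathcal B_\sigma$ is $N$-stable because certain of its members split as direct sums. These splittings are detected by Schubert and opposite Schubert rank conditions. They therefore persist on the smallest Richardson variety containing $\mathcal B_\sigma$.

This part uses only Spaltenstein's theorem and the textbook facts in §2. The remaining assertions are proved in §§6–7. Those involving $\sigma^\vee$ or $v_\sigma$ use one more input, van Leeuwen's interpretation of evacuation. All of these inputs are also used in [KP]. We need no recursion for prime words, no length computation and no total positivity, and we reprove the required result of Pagnon and Ressayre in a few lines.

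The implication (x)⇒(i) appears to be new. Its converse is noted in [KP], and $T$-stability of a smaller family of components was proved in [GZ].

## 2. Standard facts

See [F, Chapter 10] and [Spe] for the following. Put $E_{\le i}=\langle e_1,\dots,e_i\rangle$ and $E_{\ge i}=\langle e_i,\dots,e_n\rangle$. For $u\in S_n$, put $u[m]=\{u(1),\dots,u(m)\}$, and let $P_u$ be the flag with members $\langle e_{u(1)},\dots,e_{u(m)}\rangle$.

The Schubert cell $\Omega_u$ and the opposite cell $\Omega^u$ are the orbits of $P_u$ under the upper and lower triangular groups. Each family of cells partitions the flag variety. The intersection $R_{v,w}=\overline{\Omega^v}\cap\overline{\Omega_w}$ consists of the flags $F$ such that, for all $m$ and $i$,
$$\dim(F_m\cap E_{\le i})\ge |w[m]\cap[1,i]|,\qquad \dim(F_m\cap E_{\ge i})\ge |v[m]\cap[i,n]|. \tag{1}$$
Equality holds throughout exactly on $\Omega^v\cap\Omega_w$. The Bruhat order is given by
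$$v\le w\iff |v[m]\cap[1,i]|\ge|w[m]\cap[1,i]|\quad\text{for all }m,i. \tag{2}$$
The set $R_{v,w}$ is nonempty exactly when $v\le w$, and is then called a *Richardson variety*. It is $T$-stable and irreducible of dimension $\ell(w)-\ell(v)$. It contains $P_u$ exactly when $v\le u\le w$.

An irreducible locally closed set $X$ of flags meets exactly one of the sets $\Omega^v\cap\Omega_w$ in a dense subset. We call the corresponding $R_{v,w}$ the *envelope* of $X$. By (1), it is the smallest Richardson variety containing $X$.

Finally, we restate the Richardson condition in terms of the word $r_1\cdots r_n$:

> **(R)** If $r_q>1$, then the nearest letter $\ge r_q-1$ to the left of position $q$ equals $r_q-1$.

Such a letter always exists, because there is a box above $q$. Equivalently, whenever $p<q$ and $r_p\ge r_q>1$, the letter $r_q-1$ occurs between positions $p$ and $q$. Applying this repeatedly with the same $p$ gives another equivalent form:

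> **(R′)** If $p<q$ and $r_p\ge r_q$, then every letter less than $r_q$ occurs between positions $p$ and $q$.

## 3. Coordinates on a component

Let $V=V_1\oplus V_2\oplus\cdots$ be the decomposition into Jordan blocks. Write $e_{k,1},\dots,e_{k,\lambda_k}$ for the basis vectors in $V_k$, in order.

We also label the basis by the entries of $\sigma$, putting $x_j=e_{w_\sigma(n+1-j)}$. Thus row $k$, read from right to left, labels $e_{k,1},e_{k,2},\dots$. The operator $N$ sends $x_j$ to $x_{j'}$ if $j'$ is the right neighbor of $j$, and to $0$ if $j$ ends its row.

In these labels, the usual echelon form says that $\Omega_{w_\sigma}$ consists of the flags
$$F_{n-j}=\langle f_{j+1},\dots,f_n\rangle,\qquad f_q\in x_q+\langle x_p: p<q,\ r_p<r_q\rangle. \tag{3}$$
The coefficients of the $f_q$ are affine coordinates on the cell. Put
$$C_\sigma=\mathcal B_\lambda\cap\Omega_{w_\sigma}.$$

The quotient $V/\langle x_n\rangle$, with its induced operator and labeled basis, is the same setup for $\sigma[n-1]$. Iterating this, for each $q$ we obtain an identification
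$$C_{\sigma[q]}\;\cong\;\{F\in C_\sigma: f_s=x_s\text{ for all }s>q\}, \tag{4}$$
given by taking the quotient by $\langle x_{q+1},\dots,x_n\rangle$.

The density statement in the next lemma is due to Pagnon and Ressayre (see [PR] and [KP, §7]). The proof follows Spaltenstein's induction.

**Lemma 1.** *$C_\sigma$ is an affine space of dimension $n(\lambda)$, and is a dense subset of $\mathcal B_\sigma$.*

*Proof.* Let $k=r_n$, so that $x_n=e_{k,1}$. For $F\in C_\sigma$ we have $Nf_n=0$. Hence
$$f_n=e_{k,1}+\sum_{h<k}c_he_{h,1}\qquad\text{for some }c\in\mathbb C^{k-1}. \tag{5}$$
For any $c\in\mathbb C^{k-1}$, let $g_c$ fix the basis vectors outside $V_k$ and send
$$e_{k,a}\longmapsto e_{k,a}+\sum_{h<k}c_he_{h,a}.$$
This is defined because $\lambda_h\ge\lambda_k$ for $h<k$. The map $g_c$ is upper unitriangular and commutes with $N$, so it preserves both $C_\sigma$ and $\mathcal B^\circ_\sigma$. By (4) and (5), the map $(c,F)\mapsto g_cF$ is an isomorphism
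$$\mathbb C^{k-1}\times C_{\sigma[n-1]}\longrightarrow C_\sigma.$$
By induction on $n$, the set $C_\sigma$ lies in $\mathcal B^\circ_\sigma$ and is an affine space of dimension $\sum_j(r_j-1)=n(\lambda)$. It is therefore dense in $\mathcal B_\sigma$. ∎

Note that every value of $c$ occurs in (5).

## 4. A torus-stable component has a Richardson tableau

**Proposition 2.** *If $\mathcal B_\sigma$ is $T$-stable, then $\sigma$ is Richardson.*

*Proof.* The set $C_\sigma=\mathcal B_\sigma\cap\Omega_{w_\sigma}$ is $T$-stable. By (4), each $C_{\sigma[q]}$ is stable under its own diagonal torus. So it suffices to deduce (R) for $q=n$ from the $T$-stability of $C_\sigma$.

Assume $k=r_n>1$, and let $p<n$ be maximal with $r_p\ge k-1$. Suppose for a contradiction that $r_p\ge k$. Then row $k$ of $\sigma[p]$ is nonempty. Its last entry is the left neighbor of $n$ in $\sigma$, which labels $e_{k,2}$. Put
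$$y=\begin{cases}x_p=e_{k,2}&\text{if }r_p=k,\\ x_p+e_{k,2}&\text{if }r_p>k.\end{cases}$$
By (5) for $\sigma[p]$, the image of $y$ spans the line of some flag in $C_{\sigma[p]}$. By (4), the space
$$W=\langle x_n,x_{n-1},\dots,x_{p+1},y\rangle$$
is thus a member of a flag in $C_\sigma$.

Let $g$ be the map $g_c$ that sends $e_{k,a}$ to $e_{k,a}+e_{k-1,a}$ for all $a$. Let $t\in T$ double $e_{k,1}$ and fix the other basis vectors. Both maps preserve $C_\sigma$, so $tgW$ is $N$-stable. Its projection to $V_{k-1}\oplus V_k$ along the other blocks is then $N$-stable too.

The vectors $x_{p+1},\dots,x_{n-1}$ lie in blocks before $V_{k-1}$. So this projection is
$$\langle\, 2e_{k,1}+e_{k-1,1},\ \ e_{k,2}+e_{k-1,2}\,\rangle .$$
It does not contain $N(e_{k,2}+e_{k-1,2})=e_{k,1}+e_{k-1,1}$, a contradiction. ∎

## 5. A Richardson tableau gives a Richardson variety

Say that a subspace $W$ *splits at $i$* if
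$$W=W'\oplus W''\quad\text{with}\quad e_i\in W'\subset E_{\le i}\quad\text{and}\quad W''\subset E_{\ge i+2}.$$
This is equivalent to the two inequalities
$$\begin{aligned}\dim(W\cap E_{\le i})+\dim(W\cap E_{\ge i+2})&\ge\dim W,\\ \dim(W\cap E_{\le i})+\dim(W\cap E_{\ge i})&>\dim W.\end{aligned}\tag{6}$$
Indeed, a splitting clearly implies (6). Conversely, the first inequality gives the direct sum, and the second forces $W$ to contain $E_{\le i}\cap E_{\ge i}=\langle e_i\rangle$.

Call a flag *split* if, for each $i\in J$, one of its members splits at $i$.

**Lemma 3.** *If an irreducible locally closed set $X$ consists of split flags, then its envelope lies in $\mathcal B_\lambda$.*

*Proof.* Let $R_{v,w}$ be the envelope. Choose $F\in X\cap\Omega^v\cap\Omega_w$, and let $G\in R_{v,w}$. Given $i\in J$, choose $m$ such that $F_m$ splits at $i$.

By (1), each intersection in (6) has dimension at least as large for $G_m$ as for $F_m$. So $G_m$ splits at $i$. Hence $N_iG_m=0$ and $N_iV\subset G_m$, which gives $N_iG_j\subset G_{j-1}$ for all $j$. Summing over $i\in J$ shows that $G\in\mathcal B_\lambda$. ∎

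Let $A_\sigma$ be the coordinate subspace of the cell (3) defined by
$$f_s\in x_s+\langle x_j:\ j\text{ is the last entry of }\sigma[s]\text{ in one of the rows }1,\dots,r_s-1\rangle. \tag{7}$$
Its dimension is $\sum_s(r_s-1)=n(\lambda)$. The same pairs $(j,s)$ appear in the smoothness proof of [KP, §9].

For example, if $\sigma$ has rows $1346$, $27$, $58$, then $f_s=x_s$ for $s=1,3,4,6$, and
$$f_2=x_2+{*}x_1,\quad f_5=x_5+{*}x_2+{*}x_4,\quad f_7=x_7+{*}x_6,\quad f_8=x_8+{*}x_7+{*}x_6.$$

**Proposition 4.** *If $\sigma$ is Richardson, then $\mathcal B_\sigma$ is a Richardson variety, equal to the closure of $A_\sigma$.*

*Proof.* We first show that every $F\in A_\sigma$ is split. Let $i\in J$, write $e_i=x_q$, and put $k=r_q$. Since $e_{i+1}\in V_k$, the entry $q$ has a left neighbor. So there is a maximal $p<q$ with $r_p\ge k$. We will show that $F_{n-p}=\langle f_s:s>p\rangle$ splits at $i$.

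*Claim. If $s>p$, then every letter $h$ with $h\le k$ and $h<r_s$ occurs between positions $p$ and $s$.*

If $r_s\le k$, this is (R′) for the pair $p<s$. If $r_s>k$, then $s>q$ by the choice of $p$. In that case the letter $k$ occurs at $q$, and all smaller letters occur between $p$ and $q$ by (R′). This proves the claim.

Put
$$U=\langle x_s:s>p,\ r_s\le k\rangle,\qquad V_{>k}=V_{k+1}\oplus V_{k+2}\oplus\cdots.$$
By the claim and (7), every $f_s$ with $s>p$ lies in $U\oplus V_{>k}$, and those with $r_s\le k$ lie in $U$. The latter are $\dim U$ independent vectors, so they span $U$. Therefore
$$F_{n-p}=U\oplus(F_{n-p}\cap V_{>k}).$$
The entries of row $k$ exceeding $p$ are $q$ and those to its right, so $e_i\in U\subset E_{\le i}$. Also $V_{>k}\subset E_{\ge i+2}$, since $e_{i+1}\in V_k$. Thus $F_{n-p}$ splits at $i$.

By Lemma 3, the envelope $R$ of $A_\sigma$ lies in $\mathcal B_\lambda$. In particular $A_\sigma\subset C_\sigma\subset\mathcal B_\sigma$, and $A_\sigma$ is dense in $\mathcal B_\sigma$ by dimension. Hence $\mathcal B_\sigma\subset R\subset\mathcal B_\lambda$. Since $R$ is irreducible and $\mathcal B_\sigma$ is a component, $\mathcal B_\sigma=R$. ∎

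Richardson varieties are $T$-stable, so Propositions 2 and 4 prove **(i)⇔(vii)⇔(x)**.

## 6. The envelope, and conditions (iv), (vi), (viii), (ix)

We now use the following published result.

> **Van Leeuwen's theorem** [vL, §3]. For all $F$ in a dense subset of $\mathcal B_\sigma$, and all $j$, the Jordan type of $N$ on $F_j$ is the shape of $\sigma^\vee[j]$.

We combine it with duality, as in [KP, §7]. Give $V$ the nondegenerate symmetric form in which $e_{k,a}$ pairs to $1$ with its mirror image $e_{k,\lambda_k+1-a}$, and to $0$ with all other basis vectors. Define an involution $D$ of the flag variety by $D(F)_j=F_{n-j}^\perp$. Then $D(gF)=(g^*)^{-1}D(F)$, where $g^*$ is the adjoint of $g$.

The operator $N$ is self-adjoint, so $D$ preserves $\mathcal B_\lambda$ and permutes its components. For $F\in\mathcal B_\lambda$, the space $V/D(F)_{n-j}$ is dual to $F_j$, and $N$ has the same Jordan type on both. Van Leeuwen's theorem therefore gives
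$$D(\mathcal B_\sigma)=\mathcal B_{\sigma^\vee}. \tag{8}$$

**(i)⇔(iv).** Adjoints of diagonal matrices are diagonal. By (8), $\mathcal B_\sigma$ is $T$-stable if and only if $\mathcal B_{\sigma^\vee}$ is. Now apply (i)⇔(x).

**The envelope of $\mathcal B_\sigma$ is $R_{v_\sigma,w_\sigma}$.** By Lemma 1, a dense subset of $\mathcal B_\sigma$ lies in $\Omega_{w_\sigma}$. Put $\tau=\sigma^\vee$. By (8) and Lemma 1, the set $D(C_\tau)$ is dense in $\mathcal B_\sigma$. So it suffices to show that $D(\Omega_{w_\tau})\subset\Omega^{v_\sigma}$.

Label the basis by the entries of $\tau$. By (3), each flag in $\Omega_{w_\tau}$ has the form $uP_{w_\tau}$, where $u:x_q\mapsto f_q$ is block upper triangular with identity diagonal blocks. The blocks $V_k$ are mutually orthogonal, so $(u^*)^{-1}$ is lower triangular. Finally, the mirror image of $x_j$ is $e_{v_\sigma(j)}$ by the definition of $v_\sigma$. Hence $D(P_{w_\tau})=P_{v_\sigma}$, and
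$$D(uP_{w_\tau})=(u^*)^{-1}P_{v_\sigma}\in\Omega^{v_\sigma}.$$

For the rest of this section write $v=v_\sigma$ and $w=w_\sigma$. We have just shown that $R_{v,w}\neq\emptyset$, so $v\le w$.

**(vi)⇔(viii)⇔(vii).** The inclusion $\mathcal B_\sigma\subset R_{v,w}$ of irreducible closed sets is an equality exactly when their dimensions agree. Also, a variety is a Richardson variety exactly when it equals its envelope.

**(viii)⇒(ix).** Let $i\in J$. The rows of $\sigma^\vee$ increase, so $i$ precedes $i+1$ in the one-line notation of $v$. Thus $v<s_iv$, and some member of $P_{s_iv}$ contains $e_{i+1}$ but not $Ne_{i+1}=e_i$. Hence $P_{s_iv}\notin\mathcal B_\sigma=R_{v,w}$, and so $s_iv\not\le w$.

**(ix)⇒(viii).** Let $i\in J$. Replacing $v$ by $s_iv$ changes $|v[m]\cap[1,h]|$ only when $h=i$, $i\in v[m]$ and $i+1\notin v[m]$. In that case the number drops by one. Since $v\le w$ and $s_iv\not\le w$, criterion (2) gives such an $m$ with
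$$|v[m]\cap[1,i]|=|w[m]\cap[1,i]|=:a.$$
By (1), every $F\in R_{v,w}$ satisfies
$$\dim(F_m\cap E_{\le i})\ge a,\quad \dim(F_m\cap E_{\ge i+2})\ge m-a,\quad \dim(F_m\cap E_{\ge i})\ge m-a+1.$$
So $F_m$ splits at $i$, by (6). Lemma 3 now gives $\mathcal B_\sigma\subset R_{v,w}\subset\mathcal B_\lambda$, whence $\mathcal B_\sigma=R_{v,w}$.

## 7. Conditions (ii), (iii), (v)

The first two of these are restatements of (R), as in [KP].

**(i)⇔(ii).** The *concatenation* of standard tableaux is the tableau whose word $r_1r_2\cdots$ is the concatenation of their words. A nonempty tableau is *prime* if it is not a concatenation of two nonempty ones. By induction on size, every standard tableau is a concatenation of primes.

Each factor is standard, so the nearest letter examined in (R) always lies in the same factor as position $q$. Thus a concatenation is Richardson exactly when all its factors are.

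**(i)⇔(iii).** For $r_q=2$, condition (R) says that $r_{q-1}=1$. For $r_q\ge3$ it ignores the letters $1$. These instances are therefore precisely condition (R) for the tableau with its first row deleted.

**(i)⇔(v).** An *evacuation slide* deletes the entry in box $(1,1)$. It then repeatedly fills the hole with the smaller of the entries immediately to its right and below it, until neither exists. Rows and columns remain increasing. We perform $n$ successive slides without renumbering; the box vacated by the $j$th slide has entry $n+1-j$ in $\sigma^\vee$.

A slide is an *L-slide* if the hole goes down column 1 and then along a row. Equivalently, no entry moves up outside column 1. We use two immediate observations.

- Entries move only left or up, and the entry in a fixed box can only increase with time.
- As long as only L-slides have occurred, the part of each row outside column 1 is a final segment of the same row of $\sigma$.

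Below, $r_j$ always denotes the row of $j$ in the original tableau $\sigma$.

*Suppose (v) holds.* Let $p<q$ with $r_p\ge r_q=k>1$. Every entry travels left to column 1 and then up. So both $p$ and $q$ pass through box $(k,1)$, and $p$ does so first.

Consider the start of the slide that moves $p$ up from $(k,1)$. At that moment $q$ is still in row $k$, outside column 1. So box $(k-1,2)$ holds an entry $b<q$, and $r_b=k-1$. The hole at $(k-1,1)$ is filled by $p$ rather than $b$, so $p<b$. Thus the letter $k-1$ occurs between positions $p$ and $q$, and $\sigma$ is Richardson.

*Suppose (v) fails.* Consider the first upward move outside column 1, say of $q$ from $(k,c)$ to $(k-1,c)$ with $c\ge2$. At the start of this slide, let $p$ be the entry at $(k,c-1)$ and $b$ the entry at $(k-1,c)$. Then $p<q$ and $r_p\ge k=r_q$.

The hole reached $(k-1,c)$ from the left, so $b<p$. It then moved down, so the right neighbor of $b$, if there is one, exceeds $q$. By the second observation, $b$ lies in row $k-1$ of $\sigma$, where it is either last or followed by an entry exceeding $q$. So that row has no entry between $p$ and $q$, and $\sigma$ is not Richardson.

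This completes the proof of the Theorem. ∎

## 8. A further consequence

The smoothness theorem of [KP, §9] also follows quickly.

**Corollary.** *If $\sigma$ is Richardson, then $\mathcal B_\sigma$ is smooth.*

*Proof.* Put $v=v_\sigma$, $w=w_\sigma$, $X=\overline{\Omega_w}$ and $Y=\overline{\Omega^v}$, so that $\mathcal B_\sigma=X\cap Y$. The affine space $C_\sigma=\mathcal B_\sigma\cap\Omega_w$ is an open neighborhood of $P_w$ in $\mathcal B_\sigma$, so $P_w$ is a smooth point. Applying this to $\sigma^\vee$ and using $D$ shows that $P_v$ is a smooth point too.

Billey and Coskun [BC, Corollary 2.10] proved that
$$\operatorname{Sing}(X\cap Y)=(\operatorname{Sing}X\cap Y)\cup(X\cap\operatorname{Sing}Y).$$
Now $\operatorname{Sing}X$ is a union of Schubert varieties $\overline{\Omega_u}$. If one of them met $Y$, then $v\le u$, so it would contain $P_v$. Then $P_v$ would be singular in $\mathcal B_\sigma$, which it is not. So the first set in the union is empty. The second is empty by the same argument with $P_w$. ∎

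## References

- [BC] S. Billey and I. Coskun, *Singularities of generalized Richardson varieties*, Comm. Algebra 40 (2012), 1466–1495.
- [EFKL] S.-P. Eu, T.-S. Fu, Y.-H. Kao and Y.-L. Lee, *Richardson tableaux and Motzkin paths*, arXiv:2608.21245.
- [F] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.
- [G] P. L. Guo, *Richardson tableaux and noncrossing partial matchings*, arXiv:2511.15094.
- [GZ] W. Graham and R. Zierau, *Smooth components of Springer fibers*, Ann. Inst. Fourier 61 (2011), 2139–2182.
- [KP] S. N. Karp and M. E. Precup, *Richardson tableaux and components of Springer fibers equal to Richardson varieties*, arXiv:2506.20792.
- [L] G. Lusztig, *Total positivity in Springer fibres*, Q. J. Math. 72 (2021), 31–49.
- [PR] N. G. J. Pagnon and N. Ressayre, *Adjacency of Young tableaux and the Springer fibers*, Selecta Math. 12 (2006), 517–540.
- [Spa] N. Spaltenstein, *The fixed point set of a unipotent transformation on the flag manifold*, Indag. Math. 38 (1976), 452–456.
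- [Spe] D. E. Speyer, *Richardson varieties, projected Richardson varieties and positroid varieties*, arXiv:2303.04831.
- [ST] H. Spink and V. Tewari, *Richardson tableaux and Schubert positivity*, arXiv:2510.12391.
- [vL] M. A. A. van Leeuwen, *Flag varieties and interpretations of Young tableau algorithms*, J. Algebra 224 (2000), 397–426.
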